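\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\perp\!\!\!\perp}
\DeclareMathOperator{\spec}{sp}

\title{\bf Identifying effects of multiple treatments with few and individual-specific null treatments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miao, Hu, Ogburn and Zhou showed that the effects of $p$ treatments confounded by an unmeasured $q$-dimensional variable are identified, for an unrestricted outcome model, if at least $(p+q)/2$ of the treatments are null. We show that in a large class of factor models $q$ null treatments suffice. For a confounder with a density, this many are needed even when their identity is known. Moreover, the null treatments may differ between individuals, so every treatment can have an average effect. No plurality or genericity condition is imposed on the outcome. We require that the errors be normal, or independent with the treatments having all exponential moments, and that a logarithmic integral of the confounder distribution diverge, as it does for every bounded or discrete confounder. For a scalar confounder and normal errors this criterion is exact: one null treatment per individual suffices if the integral diverges, and a majority is necessary if it does not. Without the criterion, $(p+q)/2$ null treatments per individual suffice, and $q+1$ do if the errors are independent with tails lighter than normal. Counterexamples show that these numbers cannot be lowered in general.
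\end{abstract}

\section{Introduction}

When several treatments share an unmeasured confounder, their joint distribution carries information about it. This information does not by itself identify causal effects, and further knowledge is needed. One possibility is to know that some treatments do not affect the outcome. If the confounder has dimension $q$, then $q$ treatments that are known to be null can serve as negative controls. If their identity is unknown, existing results ask for more null treatments, so that the correct explanation of the data can outvote the others. They also take the null treatments to be the same for the whole population. This excludes, for example, a disease that is driven by different genes in different patients. In this paper we ask how many null treatments of unknown identity are really needed, and whether they must be common to all individuals.

\subsection{Related work}

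Wang and Blei (2019) proposed adjusting for a confounder estimated from a factor model for the treatments, and D'Amour (2019) showed that this does not yield nonparametric identification. Kong, Yang and Wang (2022) obtain identification in a parametric model for a binary outcome. Saha, Bates and Shah (2026) do so for a categorical confounder and a parametric outcome model.

Our starting point is Miao, Hu, Ogburn and Zhou (2023), hereafter MHOZ. Their Theorem 2 leaves the outcome model unrestricted. Under equivalence and completeness conditions on the treatment-confounder distribution, it identifies the potential outcome distribution if at most $(p-q)/2$ of the $p$ confounded treatments are active. Tang, Kong and Wang (2023) reduce the number of null treatments to $q+1$ for linear and certain parametric effects, at the price of a plurality condition that excludes some values of the effects. Parallel majority and plurality rules exist for invalid instruments in linear models (Kang et al., 2016; Guo et al., 2018; Mei, Fan and Guo, 2026). Yu, Shi and Tchetgen Tchetgen (2025) allow a minority of valid treatment proxies, given a valid outcome proxy and a strengthened completeness condition. In all of these results the null treatments, or the valid instruments or proxies, form one set for the whole population.

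We borrow two classical tools. One is the principle, due to Levinson and Beurling, that a measure cannot be too small if its Fourier transform decays rapidly on a half-line (Koosis, 1988, Chapter VII). The other is the elimination of terms from a functional equation by differencing, familiar from the Darmois--Skitovich theorem (Kagan, Linnik and Rao, 1973).

\subsection{Contribution}

We work with the linear factor model, the leading example of MHOZ, and strengthen their Theorem 2 in two ways. We let the null treatments depend on the individual, and we reduce their number. Section 2 gives the setting. Section 3 contains the main result: $q$ null treatments per individual suffice when the confounder is \emph{thin}, in a sense that covers all bounded and all discrete confounders. For normal errors and a scalar confounder, thinness is also necessary for any improvement on the majority rule. Section 4 treats confounders that need not be thin, as well as heavy-tailed errors. Section 5 gives counterexamples, and Section 6 discusses limitations. All proofs are in the supplement.

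\section{Preliminaries and challenges to identification}

Let $X\in\R^p$ be the treatments, $Y\in\R$ the outcome, $Y(x)$ the potential outcome, and $U\in\R^q$ the unmeasured confounder, with distribution $P_U$. For $N\subset\{1,\ldots,p\}$, we write $\bar N$ for its complement, $x_N$ for a subvector, and $A_N$ for the corresponding rows of a matrix $A$. A function is \emph{free of} $x_N$ if it does not depend on these coordinates.

\begin{assumption}\label{a:ign}
(i) Consistency: $Y=Y(X)$. (ii) Ignorability: $Y(x)\ind X\mid U$. (iii) Positivity: $X$ has a Lebesgue density $f(x\mid u)>0$ given $U=u$.
\end{assumption}

As usual for continuous treatments, we read (i) and (ii) as saying that one measurable function $F(y\mid u,x)$, the outcome model, is a version both of $P(Y\le y\mid U=u,X=x)$ and, for each $x$, of $P\{Y(x)\le y\mid U=u\}$. Thus
\begin{equation}\label{eq:g}
P\{Y(x)\le y\}=\int F(y\mid u,x)\,P_U(du).
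\end{equation}
The potential outcome distribution is \emph{identified} if any two data generating processes that meet the assumptions and have the same law of $(X,Y)$ give $Y(x)$ the same law for almost every $x$. This extends to every $x$ if these laws are weakly continuous in $x$.

Throughout, the treatments follow the factor model
\begin{equation}\label{eq:factor}
X=\alpha U+\varepsilon,\qquad U\ind\varepsilon,\qquad E(U)=0,\quad \operatorname{cov}(U)=I_q,\quad E(\varepsilon)=0,\quad\operatorname{cov}(\varepsilon)=\Sigma,
\end{equation}
where $\alpha$ has rank $q\geq1$. Put $\gamma=\Sigma^{-1}\alpha$. The \emph{rank} of a set $N$ of treatments is the rank of $\gamma_N$, which equals that of $\alpha_N$ if $\Sigma$ is diagonal. The confounded treatments are $\C=\{j:\gamma_j\ne0\}$. The loadings are in \emph{general position} if every $q$-element subset of $\C$ has rank $q$. This is the linear form of the completeness condition of MHOZ, used in their Theorem 3.

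\begin{assumption}\label{a:model}
(i) Equivalence: the law of $(X,U)$ belongs to a known class of models \eqref{eq:factor} in which two members with the same law of $X$ differ only by an invertible relabeling of $U$.

(ii) Errors: either (a) $\varepsilon$ is multivariate normal, or (b) $\varepsilon$ has independent components and $E\exp(t^\T X)<\infty$ for all $t\in\R^p$.
\end{assumption}

Part (i) is the equivalence assumption of MHOZ. Relabeling does not change $E(X\mid U)$, so it does not change $\Sigma$, $\alpha\alpha^\T$, $\C$, or the rank of any set. The following sufficient conditions are variants of known ones; see Schwarz and Van Bellegem (2010) for the idea behind the first, and Proposition 1 of MHOZ for the second.

\begin{proposition}\label{p:equiv}
Equivalence holds in each of the following classes.
\begin{enumerate}
\item[(i)] The errors are normal and $U$ is bounded, with $q$, $\alpha$, $\Sigma$ and $P_U$ otherwise unrestricted.
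\item[(ii)] The errors satisfy (b), $q$ is fixed, and the rows of $\alpha$ other than any given one contain two disjoint sets of rank $q$.
\end{enumerate}
\end{proposition}

The difficulty with few null treatments is already visible for $p=2$. Let $X_j=U+\varepsilon_j$ with $U,\varepsilon_1,\varepsilon_2$ independent standard normal. Then $U$ given $X=x$ is $N\{(x_1+x_2)/3,1/3\}$, and so
\begin{equation}\label{eq:cos}
E\{\cos(3U-x_2)\mid X=x\}=e^{-3/2}\cos x_1 .
\end{equation}
An effect of $X_1$ alone is thus indistinguishable from an effect of $X_2$ alone that is modified by $U$. We will see that this mimicry depends on the distribution of $U$ and is impossible for a thin confounder.

\section{Identification with $q$ null treatments per individual}

\subsection{The individual null treatments assumption}

Let $\F$ be a family of sets of treatments.

\begin{assumption}\label{a:null}
Individual null treatments: there are bounded measurable functions $F_N$ such that
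\[F(y\mid u,x)=\sum_{N\in\F}F_N(y\mid u,x_{\bar N}).\]
\end{assumption}

Suppose that each individual has a set $\mathcal N\in\F$ such that his or her response $x\mapsto Y(x)$ is free of $x_{\mathcal N}$. Then Assumption \ref{a:null} holds with $F_N=P\{Y(x)\le y,\ \mathcal N=N\mid U=u\}$. The set $\mathcal N$ is unobserved, and it may depend on $U$ and on the responses in any way. When $\F$ is
\[\F_m=\{N\subset\C:|N|\ge m\},\]
we say that there are \emph{$m$ null treatments per individual}. The null treatments assumption of MHOZ is the special case in which $m\geq(|\C|+q)/2$ and the sum has a single term. We then call the null set \emph{common}.

A finite measure on $\R$, whose absolutely continuous part has density $f$, is called \emph{thin} if
\begin{equation}\label{eq:thin}
\int_{-\infty}^{\infty} e^{-c|z|}\log f(z)\,dz=-\infty\qquad\text{for every }c>0 .
\end{equation}
We call $U$ thin if there is a basis $v_1,\ldots,v_q$ of $\R^q$ such that each $v_l^\T U$ has a thin law. Condition \eqref{eq:thin} holds whenever $f$ vanishes on a set of positive Lebesgue measure. So $U$ is thin if each of its coordinates is discrete, is bounded on at least one side, or avoids some interval. Batch indicators and ancestry proportions are examples. A normal confounder is not thin.

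\subsection{Identification}

\begin{theorem}\label{t:main}
Suppose that Assumptions \ref{a:ign}--\ref{a:null} hold and that $U$ is thin. If every $N\in\F$ has rank $q$, then the potential outcome distribution is identified. In particular, $q$ null treatments per individual suffice when the loadings are in general position.

Conversely, if $U$ has a Lebesgue density and some $N\in\F$ has rank less than $q$, then the potential outcome distribution is not identified, even if $N$ is known to be a common null set.
\end{theorem}

For a thin confounder with a density, the condition for identification is therefore the same whether the null set is known and common, or unknown and individual. The theorem holds for every outcome model that satisfies Assumption \ref{a:null}, with no exceptional set. Proposition \ref{p:equiv}(i) gives a version without any high-level assumption.

\begin{corollary}\label{c:bounded}
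Suppose that Assumption \ref{a:ign} and model \eqref{eq:factor} hold with a bounded confounder of unknown dimension $q$ and normal errors of unknown, possibly nondiagonal, covariance. If each individual has a set of null treatments of rank $q$, then the potential outcome distribution is identified.
\end{corollary}

\begin{example}
Let $X_j=\alpha_jU+\varepsilon_j$, with all $\alpha_j\neq0$, independent normal errors and a bounded scalar $U$. Let $Y(x)=\mu(x,U,e)$, where $e\ind(U,\varepsilon)$ and $\mu$ is unknown. Theorem 2 of MHOZ lets $\mu$ depend on at most $(p-1)/2$ treatments. Corollary \ref{c:bounded} lets $\mu(\cdot,u,e)$ depend on all treatments but one, and the omitted one may change with $(u,e)$.
\end{example}

\begin{example}
The result also applies to auxiliary variables. Let $X=\alpha U+\eta Z+\varepsilon$, where $U,Z,\varepsilon$ are independent, $U$ is bounded, and $Z,\varepsilon$ are nondegenerate normal. The vector $(X,Z)$ follows \eqref{eq:factor}, with $\gamma$ replaced by the matrix that stacks $\gamma$ above $-\eta^\T\gamma$. The auxiliary variables approach of MHOZ excludes all instruments from the outcome model of every individual. By Corollary \ref{c:bounded}, the law of $Y(x,z)$ is identified if for each individual some set of instruments or treatments of rank $q$ is excluded. For $q=1$, one relevant instrument that is valid for that individual is enough.
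\end{example}

Thinness is not an artifact of the proof.

\begin{theorem}\label{t:iff}
Suppose that Assumptions \ref{a:ign} and \ref{a:model} hold with normal errors and loadings in general position, and that the components of $U$ are independent. Let $q\le m\le|\C|/2$. Then $m$ null treatments per individual identify the potential outcome distribution if and only if every component of $U$ is thin. The same equivalence holds if the null set is required to be common.
\end{theorem}

Together with Theorem \ref{t:general}(i) below, this settles the case of a scalar confounder and normal errors. One null treatment suffices if $U$ is thin, and otherwise exactly $\lfloor|\C|/2\rfloor+1$ are required. No intermediate number occurs.

\subsection{A comparison to majority and plurality rules}

Voting rules solve the identifying equation once for each candidate set of $q$ null treatments and look for agreement among the solutions. With only $q$ null treatments there is no agreement to find. With individual null sets, no candidate need be correct at all.

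Our argument uses instead the fact that $F(y\mid u,x)$, being a probability, is bounded. This lets us split it into oscillating components in $x$. As \eqref{eq:cos} suggests, a component that is free of one set of treatments can imitate a component that is free of another, but this amounts to shifting the confounder by an imaginary amount. Such a shift requires a nonzero analytic function lying below the density of the confounder, and \eqref{eq:thin} rules this out.

\section{Identification without a thin confounder}

Under (b), call the error $\varepsilon_j$ \emph{light} if $\log E\exp(y\varepsilon_j)=o(y^2)$ as $y\to+\infty$ or as $y\to-\infty$. This says that one of its tails is lighter than every normal tail. A density proportional to $\exp(-|a|^\beta)$ with $\beta>2$ is an example.

\begin{theorem}\label{t:general}
Suppose that Assumptions \ref{a:ign} and \ref{a:model} hold and that the loadings are in general position. Then $m$ null treatments per individual identify the potential outcome distribution in each of the following cases:
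\begin{enumerate}
\item[(i)] $m\ge(|\C|+q)/2$;
\item[(ii)] the errors satisfy (b) and $m\ge q+\max\{1,\lfloor r/2\rfloor\}$, where $r$ is the number of confounded treatments whose errors are not light.
\end{enumerate}
\end{theorem}

Part (i) retains the bound of MHOZ but applies it to each individual separately. This is new even in their Example 2, where $U$ and $\varepsilon$ are normal. Part (ii) shows that with light errors $q+1$ null treatments suffice, however large $p$ is.

The factor models in Proposition 1(ii) of MHOZ also include heavy-tailed errors. For these the null set may still vary with the confounder.

\begin{theorem}\label{t:heavy}
Suppose that Assumptions \ref{a:ign} and \ref{a:model}(i) hold, that the errors are independent with nonvanishing characteristic functions, and that the loadings are in general position. Suppose that $F(y\mid u,x)$ is free of $x_{N(u)}$, where $N(u)\subset\C$ is an unknown measurable function of $u$ with $|N(u)|\ge(|\C|+q)/2$. Then the potential outcome distribution is identified.
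\end{theorem}

\section{Sharpness of the conditions}

\begin{proposition}\label{p:sharp}
In each case below, $m$ null treatments do not identify the potential outcome distribution, even if the null set is common, the outcome is binary, and the law of $(X,U)$ is known.
\begin{enumerate}
\item[(i)] $U$ and $\varepsilon$ are normal, the loadings are in general position, and $m<(|\C|+q)/2$.
\item[(ii)] $q=m=1$, $p\ge2$, all $\alpha_j=1$, $U\sim N(0,1)$, and the errors are independent with density proportional to $\exp(-a^4)$.
\item[(iii)] $q=1$, $U$ takes two values, the errors are independent with Lipschitz log densities, and $1\le m\le|\C|/2$.
\end{enumerate}
\end{proposition}

By (i), the bound in Theorems \ref{t:general}(i) and \ref{t:heavy} is optimal. In particular, the bound of MHOZ cannot be lowered under their assumptions alone. By (ii), $q+1$ cannot be replaced by $q$ in Theorem \ref{t:general}(ii). By (iii), Theorem \ref{t:main} is false for Laplace or logistic errors, so the moment condition in (b) cannot be weakened to the existence of some exponential moment.

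\section{Discussion}

For factor models, the need for a majority of null treatments depends on the shape of the treatment-confounder distribution. It is real when this distribution is normal, and it disappears when the confounder is thin or the errors are light. In all three cases the null treatments can be chosen separately for each individual.

Three limitations should be noted. First, we use the factor structure and the unbounded support of the treatments, whereas Theorem 2 of MHOZ applies to any model with equivalence and completeness. Discrete treatments are not covered here. Second, for a multivariate confounder with dependent components we prove only that thinness is sufficient. Third, the proofs use analytic continuation and the behaviour of the outcome at extreme treatment values. They give no estimator or rate, and estimation may be severely ill-posed.

\newpage
\setcounter{section}{0}
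\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\begin{center}{\Large\bf Supplement}\end{center}

\section{Proof of propositions and theorems}

We use two standard facts about the strip $0<\operatorname{Im}\zeta<\theta$. They follow from Duren (1970, Chapter 2) by conformal mapping, since harmonic measure on each boundary line is comparable to $e^{-\pi|z|/\theta}dz$.
\begin{enumerate}
\item[(H1)] A quotient of bounded analytic functions, if not identically zero, has boundary values almost everywhere, and the logarithm of their modulus is integrable against $e^{-\pi|z|/\theta}dz$.
\item[(H2)] A bounded nonnegative function on the boundary whose logarithm is integrable against $e^{-\pi|z|/\theta}dz$ is almost everywhere the boundary modulus of a bounded analytic function.
\end{enumerate}

\subsection{Proof of Proposition \ref{p:equiv}}

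(i) We have $\log E\exp(s\,t^\T X)=s^2t^\T\Sigma t/2+O(|s|)$, so the law of $X$ determines $\Sigma$. Dividing characteristic functions determines the law of $\alpha U$, and hence that of $(X,\alpha U)$. The map $u\mapsto\alpha u$ is injective.

(ii) Under the stated condition, $\operatorname{cov}(X)$ determines $\alpha$ up to an orthogonal factor (Anderson and Rubin, 1956, Theorem 5.1). After a rotation, two models with the same law of $X$ therefore share $\alpha$. Let $D_U$ and $D_j$ be the differences of their cumulant generating functions for $U$ and $\varepsilon_j$. Then $D_U(\alpha^\T t)+\sum_jD_j(t_j)=0$. For each $j$ there are $a,a'\in\ker\alpha^\T$ with $a_j=a_j'=1$ whose supports meet only in $j$. Differentiating along $a$ and $a'$ gives $D_j''=0$. Since $D_j(0)=D_j'(0)=0$, all $D_j$ vanish, and then so does $D_U$.\qed

\subsection{Reduction to a functional equation}\label{s:red}

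Suppose that Assumptions \ref{a:ign}--\ref{a:null} hold and that each $N\in\F$ has rank $q$. Consider two processes with the same law of $(X,Y)$. By equivalence we may relabel the second so that they have the same law of $(X,U)$; this preserves \eqref{eq:g} and Assumption \ref{a:null}. Fix $y$, and let $h(u,x)$ be the difference of the two outcome models at $y$. Then $|h|\le1$,
\[h=\sum_{N\in\F}h_N(u,x_{\bar N})\ \text{ with $h_N$ bounded},\qquad E\{h(U,X)\mid X\}=0 .\]
By \eqref{eq:g}, it suffices to prove for each rational $y$ that $h=0$ almost everywhere.

We transform $h$ into a function $k(u,t)$, $t\in\R^p$, such that
\begin{equation}\label{eq:fe}
k=\sum_{N\in\F}k_N,\qquad \int e^{u^\T Lt}\,k(u,t)\,\nu(du)=0\quad\text{for all }t\in\R^p .
\end{equation}
Here each $k_N$ is bounded, measurable in $u$, continuous in $t$ and free of $t_N$. The measure $\nu$ is equivalent to $P_U$. We write $H=\ker L$, and $\R^N$ for the vectors supported on $N$.

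\emph{Case (a).} Put $L=\gamma^\T$ and $\nu(du)=\exp(-u^\T\gamma^\T\alpha u/2)P_U(du)$. The form of the normal density gives $\int e^{u^\T Lx}h(u,x)\nu(du)=0$ for almost every $x$. Let $\zeta$ be a standard normal vector on the subspace $H$, and for $\sigma>0$ put $k(u,t)=Eh(u,t+\sigma\zeta)$. Since $N$ has rank $q$, the projection $H\to\R^{\bar N}$ is onto. Thus $k_N$ is the convolution of $h_N$ with a nondegenerate normal density, and it is continuous. As $L\zeta=0$, the equation in \eqref{eq:fe} holds for almost every $t$ by Fubini's theorem, and for every $t$ by continuity. If $k=0$ for every $\sigma$, then letting $\sigma\to0$ gives $h=0$.

\emph{Case (b).} Put $L=\alpha^\T$, $\nu=P_U$ and
\begin{equation}\label{eq:kb}
k(u,t)=\frac{E\{h(u,\alpha u+\varepsilon)\,e^{t^\T\varepsilon}\}}{E(e^{t^\T\varepsilon})}.
\end{equation}
By independence of the errors, the term $k_N$ coming from $h_N$ is free of $t_N$. It is bounded because it is an expectation of $h_N$ under a tilted law. The equation in \eqref{eq:fe} is $E\{h(U,X)e^{t^\T X}\}=0$ divided by $E(e^{t^\T\varepsilon})$. If $k=0$, then $h=0$ by uniqueness of Laplace transforms and positivity.

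In both cases $L(\R^N)=\R^q$ for every $N$ of rank $q$. Also, for every $w\in\R^q$, the measure $e^{w^\T u}\nu(du)$ has a square-integrable density with respect to $P_U$. It remains to show that $k=0$, meaning that $k(u,\cdot)=0$ for almost every $u$.

\subsection{Proof of Theorem \ref{t:main}}

The first lemma is classical in substance; we prove the form we need.

\begin{lemma}\label{l:thin}
Let $\nu$ be a thin measure on $\R$.
\begin{enumerate}
\item[(i)] If $g\ge0$ and $g\in L^2(\nu)$, then $g\nu$ is thin.
\item[(ii)] If $g$ is bounded and $\int e^{\ii xz}g(z)\nu(dz)=O(e^{-\theta x})$ as $x\to+\infty$ for some $\theta>0$, then $g=0$ $\nu$-almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the density of the absolutely continuous part of $\nu$. For (i), note that $2\log(gf)\le\log f+g^2f$ and that $g^2f$ is integrable.

For (ii), put $\mu=g\nu$ and $\hat\mu(x)=\int e^{\ii xz}\mu(dz)$. Let $C_+$ and $C_-$ be the restrictions of $(2\pi\ii)^{-1}\int(z-\zeta)^{-1}\mu(dz)$ to the upper and lower half-planes. The formula
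\[C_-(\zeta)=-\frac1{2\pi}\int_0^\infty e^{-\ii x\zeta}\hat\mu(x)\,dx\]
continues $C_-$ to a bounded analytic function on $\operatorname{Im}\zeta<\theta/2$. The function $C_+$ is a linear combination of analytic functions with positive real part, and so it is a quotient of bounded analytic functions. The same is then true of $G=C_+-C_-$ on $0<\operatorname{Im}\zeta<\theta/2$.

Now $C_+(\zeta)-C_-(\bar\zeta)$ is the Poisson integral of $\mu$, and it differs from $G(\zeta)$ by $C_-(\zeta)-C_-(\bar\zeta)$. This difference tends to zero locally uniformly as $\operatorname{Im}\zeta\downarrow0$. By Fatou's theorem, $G$ has boundary values $gf$ on $\R$. By (H1) and thinness, $G\equiv0$. Hence the Poisson integral of $\mu$ tends to zero locally uniformly, and $\mu=0$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{l:key}
Let $\ell$ be a linear functional on a finite-dimensional real space $V$, and let $b_1,\ldots,b_n\in V$ satisfy $\ell(b_j)=1$. Let $\nu$ be a thin measure on $\R$ with all exponential moments. Suppose that $k=k_1+\cdots+k_n$, where each $k_j(z,t)$ is bounded, measurable in $z\in\R$, continuous in $t\in V$, and satisfies $k_j(z,t+sb_j)=k_j(z,t)$ for all $s\in\R$. If
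\begin{equation}\label{eq:scalar}
\int e^{z\ell(t)}k(z,t)\,\nu(dz)=0\qquad\text{for all }t\in V,
\end{equation}
then $k(z,\cdot)=0$ for $\nu$-almost every $z$.
\end{lemma}

\begin{proof}
Let $\spec(k)$ be the smallest closed subset of the dual space $V^*$ that contains, for almost every $z$, the support of the distributional Fourier transform of $k(z,\cdot)$. Our convention is that $e^{\ii\xi(t)}$ has spectrum $\{\xi\}$. Suppose for a contradiction that $\spec(k)\neq\emptyset$. The invariance of the $k_j$ gives
\begin{equation}\label{eq:hyper}
\spec(k)\subset\bigcup_j\{\xi:\xi(b_j)=0\}.
\end{equation}
For $\rho\in C_c^\infty(\R)$ and $b\in V$, define
\[\check\rho(s)=\frac1{2\pi}\int\rho(\lambda)e^{-\ii s\lambda}d\lambda,\qquad T_{\rho,b}\,k(z,t)=\int\check\rho(s)\,k(z,t+sb)\,ds.\]
This operator multiplies the Fourier transform by $\rho\{\xi(b)\}$ and preserves boundedness and continuity. If $\ell(b)=0$, it also preserves \eqref{eq:scalar}.

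\emph{Step 1: localization.} Choose $\xi^0\in\spec(k)$ for which the number of distinct values among $\lambda_j=\xi^0(b_j)$ is largest. Choose $\theta>0$ such that distinct values differ by at least $3\theta$. Let $\rho_j$ equal one near $\lambda_j-\lambda_1$ and be supported within distance $\theta$ of that point. Put
\[k'=\Big(\prod_jT_{\rho_j,\,b_j-b_1}\Big)k.\]
Then $k'$ satisfies \eqref{eq:scalar}, and $\xi^0\in\spec(k')\subset\spec(k)$. For $\xi\in\spec(k')$, the difference $\xi(b_i)-\xi(b_j)$ is within $2\theta$ of $\lambda_i-\lambda_j$. So $\lambda_i>\lambda_j$ implies $\xi(b_i)-\xi(b_j)\ge\theta$. By the choice of $\xi^0$ there can be no additional distinct values at $\xi$, and so $\lambda_i=\lambda_j$ implies $\xi(b_i)=\xi(b_j)$.

\emph{Step 2: a one-sided gap.} Among the indices $i$ such that $\xi(b_i)=0$ for some $\xi\in\spec(k')$, choose one with the largest $\lambda_i$, and put $b=b_i$. By \eqref{eq:hyper}, every $\xi\in\spec(k')$ has $\xi(b_j)=0$ for some $j$, and then $\lambda_j\le\lambda_i$. Step 1 gives a constant $K$ with
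\[\xi(b)=\xi(b_i)-\xi(b_j)\in\{0\}\cup[\theta,K]\qquad\text{for all }\xi\in\spec(k'),\]
and the value $0$ is attained. Let $\rho^0$ equal one near $0$, with support in $(-\theta/2,\theta/2)$. Let $\rho^1$ equal one near $[\theta,K]$, with support in $(\theta/2,\infty)$. Then $k'=k^0+k^1$, where $k^l=T_{\rho^l,b}k'$, and $k^0\ne0$. Here and below we discard a $\nu$-null set of $z$.

For every $\epsilon\in(0,1)$ we also have $k^0=T_{\rho^0(\cdot/\epsilon),b}k'$. The derivative of the kernel of this operator has $L^1$ norm $O(\epsilon)$, so the derivative of $k^0$ along $b$ is $O(\epsilon)$. Hence $k^0(z,t+wb)=k^0(z,t)$ for all real $w$.

On the other hand,
\[k^1(z,t+wb)=\int\check\rho^1(s-w)\,k'(z,t+sb)\,ds\]
extends to an entire function of $w$, bounded uniformly in $z$ on compact sets of $w$. At $w=\ii x$, the kernel is the transform of $\rho^1(\lambda)e^{-x\lambda}$. Its $L^1$ norm is at most a constant times the $C^2$ norm of that function, which is $O(e^{-\theta x/2})$ as $x\to+\infty$.

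\emph{Step 3: continuation.} Fix $t$. Equation \eqref{eq:scalar} for $k'$ at $t+wb$ reads
\[\int e^{wz}\{k^0(z,t)+k^1(z,t+wb)\}\,e^{z\ell(t)}\nu(dz)=0\qquad(w\in\R).\]
The left side is entire in $w$, so it also vanishes at $w=\ii x$. Therefore
\[\int e^{\ii xz}k^0(z,t)\,e^{z\ell(t)}\nu(dz)=O(e^{-\theta x/2})\qquad(x\to+\infty).\]
By Lemma \ref{l:thin}, $k^0(\cdot,t)=0$ almost everywhere. Taking a countable dense set of $t$ gives $k^0=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $k$ satisfy \eqref{eq:fe}, and put
\[W=\Big\{w\in\R^q:\ \int e^{u^\T(w+Lt)}k(u,t)\,\nu(du)=0\text{ for all }t\Big\}.\]
Then $0\in W$. Let $w\in W$, and let $v\neq0$ be such that $v^\T U$ has a thin law. We claim that $w+\R v\subset W$.

Fix $t_0\in\R^p$. Let $V=\{t:Lt\in\R v\}$, and define $\ell$ on $V$ by $Lt=\ell(t)v$. For each $N\in\F$, choose $b_N\in\R^N$ with $Lb_N=v$. Let $Q$ be the probability measure proportional to $\exp\{u^\T(w+Lt_0)\}\nu(du)$. Conditional expectation preserves square integrability, so by Lemma \ref{l:thin}(i) the law of $v^\T U$ under $Q$ is thin. It also has all exponential moments. Using a regular conditional distribution, put
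\[\bar k_N(z,t)=E_Q\{k_N(U,t_0+t)\mid v^\T U=z\},\qquad t\in V.\]
These functions are invariant along $b_N$, and their sum satisfies \eqref{eq:scalar} because $w\in W$. Lemma \ref{l:key}, evaluated at $t=0$, gives $E_Q\{k(U,t_0)\mid v^\T U\}=0$. Hence $E_Q\{e^{sv^\T U}k(U,t_0)\}=0$ for all real $s$. As $t_0$ was arbitrary, the claim follows.

Applying the claim to $v_1,\ldots,v_q$ in turn gives $W=\R^q$. By uniqueness of Laplace transforms, $k=0$. This proves identification.

For the converse, let $f_U$ be the density of $U$ and choose $c\ne0$ with $\gamma_Nc=0$. If $c$ is short enough, there is a set $D$ of positive measure, disjoint from $D+c$, on which $f_U(u)f_U(u+c)>0$. In both cases (a) and (b), the ratio $\Lambda(u,x)=f(x\mid u+c)/f(x\mid u)$ is free of $x_N$. For $u\in D$, put $d=f_U(u)+f_U(u+c)\Lambda$ and $s=\operatorname{sign}(\Lambda-1)$, and define
\[h(u,x)=s\,f_U(u+c)\Lambda/d,\qquad h(u+c,x)=-s\,f_U(u)/d .\]
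Set $h=0$ elsewhere. Then $|h|\le1$, $h$ is free of $x_N$, and $\int h(u,x)f(x\mid u)f_U(u)du=0$. However,
\[\int h(u,x)f_U(u)\,du=\int_D\frac{f_U(u)f_U(u+c)\,|\Lambda-1|}{d}\,du ,\]
which is positive on a set of $x$ of positive measure because $\alpha c\neq0$. Binary outcomes with success probabilities $1/2$ and $(1+h)/2$ thus have the same observed law and different potential outcome distributions.
\end{proof}

\subsection{Proof of Theorem \ref{t:iff}}

Call bounded real functions $g(u,x)$ and $g'(u,x)$ an \emph{ambiguous pair} for $(N,N')$ if they are free of $x_N$ and $x_{N'}$ respectively,
\[\int(g-g')(u,x)\,f(x\mid u)\,P_U(du)=0\quad\text{for all }x,\]
and $\int(g-g')(u,x)P_U(du)\neq0$ on a set of $x$ of positive measure. Binary outcomes with success probabilities $1/2+\epsilon g$ and $1/2+\epsilon g'$, for small $\epsilon$, then have common null sets $N$ and $N'$ and show that identification fails.

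\begin{lemma}\label{l:pair}
Let $\varepsilon$ be normal. Suppose that $U=Zc+U'$, where $c\neq0$ and $Z$ is a linear function of $U$ that is independent of $U'$ and is not thin. If $\gamma_{N\cap N'}c=0$, then there is an ambiguous pair for $(N,N')$.
\end{lemma}

\begin{proof}
The vector $\gamma c$ is nonzero and vanishes on $N\cap N'$. Exchanging $N$ and $N'$ if necessary, we may assume that it is not supported on $N$. Write $c^\T\gamma^\T x=A(x)+A'(x)$, where $A\ne0$ collects the terms with $j\notin N$, and $A'$ those with $j\in N\setminus N'$.

Let $f_Z$ be the density of the absolutely continuous part of the law of $Z$. Since $Z$ is not thin, (H2) gives $\theta>0$ and a bounded analytic $G$ on $0<\operatorname{Im}\zeta<\theta$ with $|G(z)|=|G(z+\ii\theta)|=\min\{1,f_Z(z)\}>0$ almost everywhere. Multiply $G$ by a suitable constant and by $e^{\ii\omega\zeta}$, $\omega\in\R$, so that $\int G(z)dz=1$. Both boundary moduli remain bounded by a multiple of $f_Z$.

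For $u=zc+u'$, put $\kappa(u)=\exp(-\ii\theta c^\T\gamma^\T\alpha u+\theta^2c^\T\gamma^\T\alpha c/2)$ and
\[g(u,x)=e^{-\ii\theta A(x)}\frac{G(z)}{f_Z(z)},\qquad g'(u,x)=e^{\ii\theta A'(x)}\kappa(u)\frac{G(z+\ii\theta)}{f_Z(z)} .\]
Set both to zero for $z$ in a Lebesgue null set that carries the singular part of the law of $Z$ and outside which the bounds hold. Then $g$ and $g'$ are bounded, and they are free of $x_N$ and $x_{N'}$ respectively.

The normal density is entire in $u$ and satisfies
\[f(x\mid u+\ii\theta c)=f(x\mid u)\,e^{\ii\theta\{A(x)+A'(x)\}}\kappa(u).\]
Move the contour in $\int G(z)f(x\mid zc+u')dz$ from $\R$ to $\R+\ii\theta$. This is allowed because $G$ is bounded and the other factor has Gaussian decay in the strip. Integrating over $u'$ gives $\int(g-g')f(x\mid u)P_U(du)=0$. Finally, $\int\operatorname{Re}g\,dP_U=\cos\{\theta A(x)\}$ is a nonconstant function of $x_{\bar N}$, while $\int\operatorname{Re}g'\,dP_U$ is a function of $x_N$ alone. So the real parts form an ambiguous pair.
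\end{proof}

If every component of $U$ is thin, Theorem \ref{t:main} gives identification. If one is not, apply Lemma \ref{l:pair} with $Z$ equal to that component and with disjoint $N,N'\subset\C$ of size $m$. This proves Theorem \ref{t:iff}.\qed

\subsection{Proof of Theorem \ref{t:general}}

Let $k^*$ be the function constructed in Section \ref{s:red} with $\F=\F_m$, and suppose that $k^*\ne0$. Let $\mathcal K$ be the linear span of the translates $k^*(u,t+a)$, $a\in H$. Every $k\in\mathcal K$ satisfies \eqref{eq:fe}. Write $\Delta_ak(u,t)=k(u,t+a)-k(u,t)$ and $H_N=H\cap\R^N$. We say that $k$ is \emph{$H_N$-invariant} if $\Delta_ak=0$ for all $a\in H_N$. By continuity in $t$, the exceptional set of $u$ can be taken independent of $a$, and we discard it.

Choose a nonzero $k\in\mathcal K$ for which the family $\I=\{N:k\text{ is $H_N$-invariant}\}$ is maximal under inclusion. We use four facts.

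\smallskip
\emph{Fact 1. For any $N_1,\ldots,N_n\notin\I$, there are $a_i\in H_{N_i}$ with $\Delta_{a_1}\cdots\Delta_{a_n}k\ne0$.}

Differencing along $H$ preserves $\mathcal K$ and all existing invariances. By maximality, a nonzero difference of $k$ has no new invariance, so the $a_i$ can be chosen one at a time.

\smallskip
\emph{Fact 2. If $k'\in\mathcal K$ is free of $t_N$ and $N$ has rank $q$, then $k'=0$.}

As $t_N$ varies, $Lt$ ranges over $\R^q$ while $k'(\cdot,t)$ stays fixed. Uniqueness of Laplace transforms in \eqref{eq:fe} gives the result.

\smallskip
\emph{Fact 3. Suppose that $k'=\sum_{i=1}^nk'_i$ is $H_{N_0}$-invariant, that $k_i'$ is free of $t_{N_i}$, and that each $N_0\cap N_i$ has rank $q$. Then $\Delta_{a_1}\cdots\Delta_{a_n}k'=0$ for all $a_i\in\R^{N_0}$. If $k'$ is bounded, it is free of $t_{N_0}$.}

Each $a_i$ is congruent modulo $H_{N_0}$ to some $a_i'\in\R^{N_0\cap N_i}$. By invariance we may replace $a_i$ with $a_i'$, and $\Delta_{a_i'}$ annihilates $k'_i$. For $a\in\R^{N_0}$ it follows that $k'(u,t+la)$ is a polynomial in the integer $l$. If bounded, it is constant.

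\smallskip
\emph{Fact 4. In case (b), let $N\in\I$ with $N\subset\C$ and $|N|\ge q+1$. If $j\in N$ and $\varepsilon_j$ is light, then $k$ is free of $t_j$.}

Let $\sigma^2(y)$ be the second derivative of $\log E\exp(y\varepsilon_j)$. This is the variance of $\varepsilon_j$ under exponential tilting by $y$. The characteristic function of the tilted law has modulus at least $1-x^2\sigma^2(y)/2$ at $x$. Let $e_j$ be the $j$th unit vector. By \eqref{eq:kb}, for real $t$ the function $\zeta\mapsto k^*(u,t+\zeta e_j)$ is meromorphic, and
\begin{equation}\label{eq:tilt}
|k^*(u,t+\ii xe_j)|\le\{1-x^2\sigma^2(t_j)/2\}^{-1}\qquad\text{if }x^2\sigma^2(t_j)<2.
\end{equation}
Write $k(u,t)=\sum_lc_lk^*(u,t+a^l)$, a finite sum. General position gives $a\in H_N$ with $a_j=1$. For every real $y$, the meromorphic functions $k(u,t+\zeta e_j)$ and $k(u,t+ya+\zeta e_j)$ agree for real $\zeta$, and hence for all $\zeta$.

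Fix $\zeta=\tau+\ii x$, not a pole of the first function. The nonnegative function $y\mapsto\sum_l\sigma^2(t_j+a^l_j+\tau+y)$ is the second derivative of a function that is $o(y^2)$ in one direction. It therefore tends to zero along some sequence of $y$. Applying \eqref{eq:tilt} along this sequence gives $|k(u,t+\zeta e_j)|\le\sum_l|c_l|$. By Liouville's theorem, $k(u,t+\zeta e_j)$ is constant in $\zeta$.

\smallskip
We now complete the proof. In case (i) of the theorem, let $J=\emptyset$. In case (ii), let $J$ be the set of $j$ with $\varepsilon_j$ light that belong to some $N\in\I\cap\F_m$. By Fact 4, $k$ is free of $t_J$. Setting $t_J=0$ in the decomposition \eqref{eq:fe}, we may assume that it involves only sets $N\in\F_m$ that contain $J$.

Apply Fact 1 to those of these sets that are not in $\I$. Since $\Delta_a$ annihilates $k_N$ for $a\in H_N$, we obtain a nonzero $k'\in\mathcal K$ of the form
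\[k'=\sum_{N\in\mathcal G}k_N',\qquad\mathcal G=\{N\in\I\cap\F_m:N\supset J\},\]
with $k_N'$ free of $t_N$. In particular, $\mathcal G$ is not empty. Fix $N_0\in\mathcal G$, and let $N\in\mathcal G$. In case (i), $|N_0\cap N|\ge2m-|\C|\ge q$. In case (ii), $|N_0\cup N|\le|J|+r$, so
\[|N_0\cap N|\ge\max\{|J|,\ 2m-|J|-r\}\ge m-r/2\ge q-1/2 .\]
In both cases $N_0\cap N$ has at least $q$ elements, and so it has rank $q$. As $k'$ is $H_{N_0}$-invariant, Fact 3 shows that it is free of $t_{N_0}$. Fact 2 gives $k'=0$, a contradiction.\qed

\subsection{Proof of Theorem \ref{t:heavy}}

Let $m=\lceil(|\C|+q)/2\rceil$, and define $h$ as in Section \ref{s:red}. Splitting each outcome model according to the value of its null set gives $h=\sum_{N\in\F_m}h_N(u,x_{\bar N})$. Moreover, $h(u,\cdot)$ is free of $x_{S(u)}$, where $S(u)$ is the intersection of the two null sets at $u$, and $|S(u)|\ge q$.

Define $k^*$ by \eqref{eq:kb} with $t$ replaced by $\ii t$. It is continuous in $t$ and bounded in $u$ for each $t$. It satisfies \eqref{eq:fe} with $L=\alpha^\T$, $\nu=P_U$ and $e^{\ii u^\T Lt}$ in place of $e^{u^\T Lt}$, although it need not be bounded in $t$. If $k^*=0$, then $h=0$.

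Suppose that $k^*\ne0$, and define $\mathcal K$, $k$ and $\I$ as in the previous proof. Facts 1--3 remain valid, with Fourier transforms in Fact 2. In addition, $k(u,\cdot)$ is free of $t_{S(u)}$. By Fact 1, $\I$ contains a member of $\F_m$, since otherwise differencing would annihilate all the terms of $k$. Let $N_0$ be a maximal such member, and let $n=|\F_m|$. By Fact 3, any $n$ differences along $\R^{N_0}$ annihilate $k$.

Apply Fact 1 to the list that contains $N_0\cup\{j\}$ exactly $n$ times for each $j\in\C\setminus N_0$. This gives a nonzero $k'\in\mathcal K$. Consider a fixed $u$.
\begin{itemize}
\item If some $j\in S(u)$ lies outside $N_0$, then the $n$ differences belonging to $j$ act on $k(u,\cdot)$ as differences along $\R^{N_0}$. Hence $k'(u,\cdot)=0$.
\item If $S(u)\subset N_0$, then $\R^{N_0}=H_{N_0}+\R^{S(u)}$. Hence $k(u,\cdot)$ and $k'(u,\cdot)$ are free of $t_{N_0}$.
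\end{itemize}
So $k'$ is free of $t_{N_0}$, and Fact 2 gives $k'=0$, a contradiction.\qed

\subsection{Proof of Proposition \ref{p:sharp}}

In each case we construct an ambiguous pair.

(i) There are $N,N'\subset\C$ of size $m$ with $|N\cap N'|\le q-1$. Choose a unit vector $c$ with $\gamma_{N\cap N'}c=0$, and apply Lemma \ref{l:pair} with $Z=c^\T U$.

(ii) Let $f(\zeta)=c_0\exp(-\zeta^4)$ be the error density and $\phi$ the standard normal density, both extended to complex arguments. For small $\delta>0$, put
\[\rho(\tau)=\delta^{-1/2}f(\delta^{-1/2}\tau),\qquad\tilde f(\zeta)=\int\rho(\tau)f(\zeta-\ii\tau)\,d\tau .\]
For real $a,b$ and $\eta>0$ we have $\operatorname{Re}(a+\ii b)^4\ge(1-\eta)a^4-9b^4/\eta$. Taking $\eta=1/2$ and $\eta=\delta$ respectively gives, for small $\delta$,
\begin{align*}
|\rho(\tau+\ii\delta a)|&\le c_0\delta^{-1/2}\exp\{-\tau^4/(2\delta^2)+18\delta^2a^4\},\\
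|f\{(1+\delta)a+\ii(b-\tau)\}|&\le c_0\exp\{-(1+2\delta)a^4+72(b^4+\tau^4)/\delta\}.
\end{align*}
Shifting $\tau$ to $\tau+\ii\delta a$ in the integral for $\tilde f(a+\ii b)$ now yields
\begin{equation}\label{eq:ft}
|\tilde f(a+\ii b)|\le Kf(a)\exp(-\delta a^4+72b^4/\delta),
\end{equation}
with $K$ independent of small $\delta$. For $j=1,2$, define
\[g_j(u,x)=\int\rho(\tau)\,\frac{\phi(u-\ii\tau)}{\phi(u)}\prod_{l\ne j}\frac{\tilde f(x_l-u+\ii\tau)}{f(x_l-u)}\,d\tau .\]
This is free of $x_j$, and it is real because $\rho$ is even. Substitute $\tau=\delta^{1/2}s$ and use \eqref{eq:ft}. For small $\delta$, the integrand is then at most a constant times
\[\exp(-s^4/2+s^2/2)\exp\Big\{-\delta\sum_{l\ne j}(x_l-u)^4\Big\}.\]
Thus $g_j$ is bounded uniformly in $\delta$. Also $\tilde f\to f$ locally uniformly as $\delta\to0$, so $g_j\to1$ pointwise. Interchanging the integrals and shifting $u$ to $u+\ii\tau$ gives
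\[\int g_j(u,x)\prod_lf(x_l-u)\,\phi(u)\,du=\int\prod_l\tilde f(x_l-u)\,\phi(u)\,du,\]
which does not depend on $j$. For small fixed $\delta$, the continuous function $\int g_1(u,x)\phi(u)du$ is nonzero at $x=0$ and tends to zero as $x_2\to\infty$. It therefore depends on $x_2$, whereas $\int g_2(u,x)\phi(u)du$ does not. So $(g_1,g_2)$ is an ambiguous pair for $(\{1\},\{2\})$.

(iii) Let $U$ take the values $u_0,u_1$ with probabilities $p_0,p_1$. The ratios $\Lambda_j(x_j)=f(x_j\mid u_1)/f(x_j\mid u_0)$ are bounded away from zero and infinity, and they are nonconstant for $j\in\C$. For disjoint $N,N'\subset\C$ of size $m$, put
\[g=\frac{1(u=u_0)}{p_0}\prod_{j\in N'}\Lambda_j,\qquad g'=\frac{1(u=u_1)}{p_1}\prod_{j\notin N'}\Lambda_j^{-1}.\]
These are free of $x_N$ and $x_{N'}$ respectively. Both integrate against $f(x\mid u)P_U(du)$ to $f(x\mid u_0)\prod_{j\in N'}\Lambda_j$. The average of $g$ over $U$ is a nonconstant function of $x_{N'}$, while that of $g'$ is free of $x_{N'}$. So $(g,g')$ is an ambiguous pair.\qed

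\end{document}
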